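# Kelvin's problem for tilings by zonohedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesaroni–Novaga and Hales–Song proved that the regular truncated octahedron has the least surface area among unit-volume convex bodies that tile space by translations. We prove the same sharp bound, in the mean, for tilings by arbitrary unit-volume convex polyhedra with centrally symmetric faces. The cells need not be congruent, and the tiling need not be periodic or face-to-face. We also improve the isoperimetric lower bound for general convex tilings and for general periodic foams.

## 1. Known results and new results

Write $S(P)$ for the surface area of $P$, and put
$$I=\frac{3(1+2\sqrt3)}{4^{2/3}}=5.3147\ldots,\qquad I'=3\cdot2^{5/6}=5.3453\ldots.$$
A *parallelohedron* is a convex polyhedron that tiles space by translations.

**Theorem A** ([CN]; independently [HS]). *A parallelohedron of volume one in $\mathbb R^3$ has $S\ge I$, with equality only for the regular truncated octahedron. If it is not of truncated-octahedral type, then $S\ge I'$, with equality only for the regular rhombic dodecahedron.*

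Later work settled the problem at fixed inradius [CN2], in dimension four [NS1], and asymptotically in high dimension [NS2]. All these results concern translates of a single convex body.

Kelvin's problem allows different cells of volume one. The best known foam, due to Weaire and Phelan [WP], has mean area about $5.288$. The best lower bound I know of, even for convex cells, is the area $(36\pi)^{1/3}=4.835\ldots$ of a ball.

A *zonohedron* is a convex polyhedron with centrally symmetric faces, or equivalently a three-dimensional Minkowski sum of segments. Every parallelohedron in $\mathbb R^3$ is a zonohedron.

By a *tiling* we mean a covering of $\mathbb R^3$ by convex polyhedra of volume one, with disjoint interiors and uniformly bounded diameters. For a function $f$ of the cells, $\langle f\rangle$ is the lower limit, as $R\to\infty$, of the average of $f$ over the cells contained in the ball $B_R$.

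**Theorem 1.** *Consider any tiling by zonohedra.*

*(a) We have $\langle S^2\rangle\ge I^2$.*

*(b) If the cells have diameter at most $190$, then $\langle S\rangle\ge I$.*

*For a periodic tiling, equality holds in (a) or (b) exactly when every cell is a regular truncated octahedron.*

*(c) Both inequalities of Theorem A, with their equality cases, hold for every unit-volume zonohedron that tiles space by congruent copies.*

For comparison with (b), the unit-volume regular truncated octahedron has diameter about $1.41$. I do not know whether the diameter restriction in (b) can be removed.

Theorem 1 contains Theorem A, which we use for those cells that are parallelohedra. Three examples show its scope.

- **The bound fails cell by cell.** Unit-volume zonohedra have areas arbitrarily close to that of the ball, and each one occurs in some tiling by zonohedra. To see this, erect parallel columns of unit-volume prisms on its faces, and fill the remaining space with columns over parallelograms.
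- **Symmetry of the faces cannot be dropped.** The flat-faced Weaire–Phelan tiling has mean area about $5.297<I$ [KS].
- **Equal volumes are needed.** The tiling by truncated cuboctahedra, truncated octahedra and cubes, in ratio $1:1:3$, has $\sum S/\sum \mathrm{vol}^{2/3}\approx5.305<I$.

The main new ingredient is a sharp inequality for zonohedra that need not tile. For a convex polyhedron with edges $e$ and exterior dihedral angles $\theta_e$, define
$$W=\frac1{2\pi}\sum_e|e|\,\theta_e,\qquad X=\frac3{2\pi}\sum_e|e|\Big(\frac\pi3-\theta_e\Big).$$
Here $W$ is twice the mean width. We call $X$ the *excess*.

**Theorem 2.** *Every zonohedron of volume one with $S\le69$ satisfies*
$$S+0.16\,X\ge I,$$
*with equality only for the regular truncated octahedron.*

The excess has nonpositive mean in every tiling. The strategy of adding such a correction term follows the proofs of the planar honeycomb theorem [FT, H].

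For more general cells we obtain the following bounds, which are not sharp.

**Theorem 3.** *(a) Every tiling by convex polyhedra satisfies $\langle S^3\rangle\ge432/\pi$. In particular, every convex polyhedron of volume one that tiles by congruent copies has $S>5.16$.*

*(b) Every periodic partition of $\mathbb R^3$ into unit-volume sets of finite perimeter has mean perimeter greater than $5$.*

Part (b) rests on an inequality of Novaga and Song [NS2], stated there for parallelohedra. We add the observation that it needs neither convexity nor congruence, and a rigorous evaluation in dimension three.

## 2. The excess of a tiling

**Lemma 4.** *In every tiling, $\sum_{P\subset B_R}X(P)\le CR^2$ for some constant $C$ and all large $R$. Hence the upper limit of the averages of $X$ is at most $0$.*

*Proof.* Let $D$ bound the diameters. Since the cells have volume one, each meets boundedly many others. Distinct faces of a cell overlap distinct neighbours in positive area, by convexity. So the number of faces and the total edge length of a cell are uniformly bounded.

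Fix an edge, lying on a line $L$. Let $x$ be a point of this edge that is not an endpoint of any segment $P\cap L$. This excludes finitely many points. Near $x$, each cell containing $x$ is either a wedge with edge $L$ or a half-space.

Let $q$ be the number of wedges. If there is no half-space, then $q\ge3$ and the exterior angles sum to $(q-2)\pi$. Otherwise $q\ge2$ and they sum to $(q-1)\pi$. In both cases $\sum(\pi/3-\theta)\le0$.

Integrate this inequality along the edges in $B_{R-D}$. The remaining part of $\sum_{P\subset B_R}X(P)$ comes from $O(R^2)$ cells, each with a bounded contribution. Finally, $B_R$ contains $(1+o(1))|B_R|$ cells. ∎

We also need a classical inequality (cf. [FT]). For a convex polyhedron of volume one,
$$S^2\ge3\sum_e|e|\tan(\theta_e/2).\tag{1}$$
Indeed, move every face plane outward by $t\ge0$. The volume becomes
$$1+St+t^2\sum_e|e|\tan(\theta_e/2)+O(t^3).$$
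Its cube root is concave in $t$ by the Brunn–Minkowski inequality, and the second derivative at $0$ gives (1).

## 3. Three inequalities for zonohedra

Let $Z=\sum_i[0,\ell_iu_i]$ have volume one, where $\ell_i>0$ and the unit vectors $u_i$ are pairwise nonparallel.

Regard the $u_i$ as a noncollinear set $\mathcal U$ of points in the real projective plane. The *degree* $k_i\ge2$ is the number of lines joining $u_i$ to other points of $\mathcal U$.

The projection of $Z$ along $u_i$ is a $2k_i$-gon. So $Z$ has $2k_i$ edges parallel to $u_i$. Each has length $\ell_i$, and their exterior angles sum to $2\pi$. Therefore
$$W=\sum_i\ell_i,\qquad X=\sum_i(k_i-3)\ell_i.$$
By the Venkov–McMullen theorem [M], $Z$ is a parallelohedron exactly when all $k_i\le3$. We use the standard formulas [Sch]
$$S=\sum_{i\ne j}\ell_i\ell_j|u_i\times u_j|,\qquad 1=\sum_{i<j<k}\ell_i\ell_j\ell_k|\det(u_i,u_j,u_k)|.$$

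**First inequality.** By (1) and convexity of the tangent,
$$S^2\ge\sum_ic_{k_i}\ell_i,\qquad c_k=6k\tan\frac{\pi}{2k}.\tag{2}$$
We have $c_2=12$ and
$$c_k\ge10.392-0.452(k-3)\qquad(k\ge3).\tag{3}$$
Indeed, $c_3>10.392$, $c_4>9.941$, $c_5>9.74$, and $c_k>3\pi$ for all $k$. Only generators of degree two contribute negatively to $X$, so
$$X\ge-S^2/12\quad\text{and}\quad X\ge-W.\tag{4}$$

**Second inequality.** This argument is taken from the proof of the weighted simplex inequality in [HS]. Let $B$ be the sum of $\ell_i\ell_j\ell_k$ over the unordered noncollinear triples of $\mathcal U$. Cauchy–Schwarz, Cauchy–Binet and AM–GM give
$$1\le B\,\det\Big(\sum_i\ell_iu_iu_i^{\mathsf T}\Big)\le B\,(W/3)^3.$$
Thus
$$W^3B\ge27.\tag{5}$$

**Third inequality.** We claim that
$$S\le0.798\,W^2-0.306\sum_i\ell_i^2.\tag{6}$$
The proof uses the linear programming method of Delsarte and Yudin. If $0\le s\le1$ and $t^2=1-s^2$, then
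$$147-70t^2-32t^4-147s=(4s-3)^2(1-s)(2s+5)\ge0.$$
Take $s=|u_i\times u_j|$ and $t=u_i\cdot u_j$, multiply by $\ell_i\ell_j$, and sum over all $i,j$. For $i=j$ the displayed expression equals $45$.

The Legendre polynomials are positive definite kernels on the sphere, and
$$t^2=\tfrac13+\tfrac23P_2(t),\qquad t^4=\tfrac15+\tfrac47P_2(t)+\tfrac8{35}P_4(t).$$
So the weighted sums of $t^2$ and $t^4$ are at least $W^2/3$ and $W^2/5$. We obtain
$$147S+45\sum_i\ell_i^2\le\Big(147-\frac{70}3-\frac{32}5\Big)W^2,$$
which implies (6).

## 4. Configurations with points of low degree

**Lemma 5.** *Suppose that $\mathcal U$ is covered by two lines, and let $1.623\le\nu\le1.774$. Then $S^2+\nu X>28.26$. Moreover, $S^2+\nu X>28.62$ unless $Z$ is a parallelohedron.*

*Proof.* We may choose the lines so that each contains at least two points of $\mathcal U$. Let $o$ be their intersection.

Apart from $o$, let the lines contain $r\ge s\ge1$ points, with total generator lengths $L_1$ and $L_2$. These points have degrees $s+1$ and $r+1$, respectively. If $o\in\mathcal U$, it has degree two; let $\ell_0$ be its length. Otherwise put $\ell_0=0$.

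Set $\rho_r=(r-1)/(2r)$. The sum of the pairwise products of $r$ numbers with sum $L_1$ is at most $\rho_rL_1^2$. Hence
$$B\le L_1L_2N,\qquad N=\ell_0+\rho_rL_1+\rho_sL_2.$$

Put $e_2=5.026$ and $e_k=5.192+1.17(k-3)$ for $k\ge3$. By (3) and $c_2=12$, we have $c_k+\nu(k-3)\ge5.2+e_k$ for every $k\ge2$. So (2) gives
$$S^2+\nu X\ge5.2W+e_2\ell_0+e_{s+1}L_1+e_{r+1}L_2
=5.2W+\alpha L_1+\beta L_2+e_2N,$$
where $\alpha=e_{s+1}-e_2\rho_r$ and $\beta=e_{r+1}-e_2\rho_s$. Using $\rho<1/2$ in the unbounded ranges, we get these lower bounds.

| $(r,s)$ | $\alpha$ | $\beta$ | $\alpha\beta$ |
|---|---|---|---|
| $(1,1)$ | 5.026 | 5.026 | 25.2 |
| $(2,1)$ | 3.769 | 5.192 | 19.5 |
| $(3,1)$ | 3.350 | 6.362 | 21.3 |
| $(\ge4,1)$ | 2.513 | 7.532 | 18.9 |
| $(2,2)$ | 3.935 | 3.935 | 15.48 |
| $(3,2)$ | 3.516 | 5.105 | 17.9 |
| $(\ge4,2)$ | 2.679 | 6.275 | 16.8 |
| $(3,3)$ | 4.686 | 4.686 | 21.9 |
| $(\ge4,\ge3)$ | 3.849 | 5.019 | 19.3 |

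Split $5.2W$ into three equal terms and apply AM–GM to the resulting six terms. By (5),
$$S^2+\nu X\ge6\Big(\frac{5.2^3}{27}\,e_2\alpha\beta\,W^3L_1L_2N\Big)^{1/6}\ge6\,(706.6\,\alpha\beta)^{1/6}.$$
Since $706.6\cdot15.48>4.71^6$, the first claim follows.

If $(r,s)=(2,2)$, all degrees are at most three, so $Z$ is a parallelohedron. In every other case $706.6\,\alpha\beta\ge706.6\cdot16.8>4.77^6$, which gives the second claim. ∎

The *diagonal points* of four points $a,b,c,d$ in general position are $ab\cap cd$, $ac\cap bd$ and $ad\cap bc$. In the real plane they are not collinear.

**Lemma 6.** *If $\mathcal U$ is not covered by two lines, then all degrees are at least three, and one of the following holds.*

1. *All degrees equal three.*
2. *At most three points have degree three.*
3. *$\mathcal U$ consists of four points in general position, of degree three, and their three diagonal points, of degree four.*

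*Proof.* A point of degree two would give a cover by two lines. Suppose that $a,b,c,d$ are four points of degree three.

Assume first that no three of them are collinear. The three lines through each are then the lines to the other three. Any further point lies on such a line through $a$, say $ab$, and on such a line through $c$, which must be $cd$. So it is a diagonal point. With at most one diagonal point, $\mathcal U$ would be covered by two lines. Two diagonal points give case 1, and three give case 3.

Now assume that $a,b,c$ lie on a line $L$, and send $L$ to infinity. The finite points of $\mathcal U$ are not collinear, so they include the vertices of a triangle.

A point of $L$ of degree three is a direction in which two parallel lines cover all the finite points. It must therefore be a side direction of the triangle. So $a,b,c$ are the three side directions, and $d$ is finite. Since $d$ has degree three, $L$ contains no other point of $\mathcal U$.

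In each side direction, the two covering lines are the side itself and its parallel through the opposite vertex. So every finite point of $\mathcal U$ has all its barycentric coordinates in $\{0,1\}$, and is a vertex. The resulting six points all have degree three. ∎

## 5. Proof of Theorem 2

If all degrees equal three, then $Z$ is a parallelohedron with $X=0$. Theorem A gives the inequality and its equality case.

For every other $Z$ we show that $S+0.16X>5.315>I$. Suppose instead that
$$S+0.16X\le5.315.\tag{7}$$
By (4), $S-S^2/75\le5.315$. The left side is concave in $S$, and exceeds $5.315$ at $S=5.77$ and at $S=69$. Together with the isoperimetric inequality, this gives
$$4.83<S<5.77.$$

**Step 1: $\mathcal U$ is not covered by two lines.** The number $\nu=0.16(S+5.315)$ lies in $[1.623,1.774]$. Multiplying $S-5.315\le-0.16X$ by $S+5.315$ gives
$$S^2+\nu X\le5.315^2<28.25.$$
By Lemma 5, $\mathcal U$ is not covered by two lines. So $X\ge0$, and case 2 or case 3 of Lemma 6 holds.

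Define $y$ by $S=5.315-0.16y$. Then $0\le X\le y<3.04$. By (2) and (3), $10.392\,W\le S^2+0.452y$, and hence
$$W\le w:=2.719-0.12y+0.0025y^2.\tag{8}$$

**Step 2: case 2 is impossible.** The generators of degree at least four have total length at most $X\le y$. There are at most three other generators, so
$$\sum_i\ell_i^2\ge\tfrac13(W-y)_+^2.$$
The function $u\mapsto0.798u^2-0.102(u-y)_+^2$ is increasing for $u\ge0$. Thus (6) and (8) give
$$0.102\,(w-y)_+^2\le0.798w^2-S.$$
On our range of $y$, we have $w^2\le7.393-0.6525y+0.028y^2$. Therefore
$$0.102\,(w-y)_+^2\le0.585-0.36y+0.0224y^2.\tag{9}$$

For $2\le y\le3.04$ the right side of (9) is negative, because it is convex and negative at both endpoints. So $y<2$. The left side of (9) is then at least
$$0.102\,(2.719-1.12y)^2\ge0.754-0.622y+0.1279y^2.$$
It follows that $0.169-0.262y+0.1055y^2\le0$. This is impossible, since $0.262^2<4\cdot0.169\cdot0.1055$.

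**Step 3: case 3 is impossible.** Here $X$ is the total length of the three diagonal generators. Put $L=W-X$.

Each diagonal point splits the other four points into two pairs collinear with it. Sort the noncollinear triples by their number of diagonal points. Maclaurin's inequalities give
$$B\le\frac{L^3}{16}+\frac{XL^2}4+\frac{X^2L}3+\frac{X^3}{27}
=\frac{W^3}{16}\,p(x),$$
where $x=X/W$ and $p(x)=1+x+\frac13x^2-\frac{47}{27}x^3$.

For $x\ge0$ we have $(1+0.11x)^6\ge1+0.66x+0.18x^2$. Hence
$$\begin{aligned}
1.06(1+0.11x)^6-p(x)&\ge0.06-0.301x-0.143x^2+1.74x^3\\
&=1.74\,x\big(x-\tfrac14\big)^2+\big(0.06-0.40975x+0.727x^2\big)>0,
\end{aligned}$$
because the last quadratic has negative discriminant.

By (8), $W+0.11X\le w+0.11y\le2.719$. Now (5) gives
$$432\le16W^3B<1.06\,(W+0.11X)^6\le1.06\cdot2.719^6<429,$$
a contradiction. ∎

## 6. Proofs of Theorem 1 and Theorem 3(a)

**Theorem 1(a).** We claim that every cell satisfies
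$$S^2+0.32\,I\,X\ge I^2.\tag{10}$$
For $S\le69$ this follows from Theorem 2 and $S^2\ge2IS-I^2$. For $S>69$, the left side exceeds $0.85S^2>I^2$ by (4). Average (10) and apply Lemma 4.

**Theorem 1(b).** The mean width is at most the diameter, so $W\le380$. By (4), a cell with $S>69$ has
$$S+0.16X>69-60.8>I.$$
Thus the inequality of Theorem 2 holds for every cell. Average it and apply Lemma 4.

**Equality.** In a periodic tiling, the means are averages over finitely many cells. Both cell inequalities are strict except for the regular truncated octahedron, so equality forces every cell to be one. The converse is clear.

**Theorem 1(c).** Lemma 4 gives $X(Z)\le0$. If $Z$ is a parallelohedron, apply Theorem A. Otherwise some degree is at least four, so $X\le0$ forces some degree to be two. Then $\mathcal U$ is covered by two lines, and Lemma 5 gives
$$S^2\ge S^2+1.7X>28.62>(I')^2.\qquad∎$$

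**Theorem 3(a).** By convexity, $\tan(\theta/2)\ge1/\sqrt3+\frac23(\theta-\pi/3)$. Insert this in (1), and use Minkowski's inequality $\pi W^2\ge4S$ [Sch]:
$$S^2+cX\ge6\sqrt3\,W\ge\sqrt{432S/\pi},\qquad c=\frac{4\pi}3-2\sqrt3>0.$$
Put $S_0=(432/\pi)^{1/3}$ and $z=\sqrt{S/S_0}$. The isoperimetric inequality gives $z>0.9$, so
$$(z^6-1)-2(z^4-z)=(z^3-1)(z-1)(z^2+z-1)\ge0.$$
Therefore $z^6-1\ge2(z^4-z)\ge-2cX/S_0^2$. By Lemma 4, $\langle z^6\rangle\ge1$. ∎

## 7. General foams: proof of Theorem 3(b)

Let the translates of $E_1,\dots,E_m$ by a lattice $\Lambda$ partition $\mathbb R^3$, up to null sets. Rescale so that each $E_i$ has the volume of the ball $B_a$, where $a=5/2$.

### The Novaga–Song inequality

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Let $\gamma$ be the standard Gaussian density on $\mathbb R^3$. For real $k\ge1$ and $0<p\le1$, put
$$M(k)=\int z\,d(\Phi^k),\qquad F(p)=p\,M(1/p)\ge0.$$
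We use two facts from [NS2, §§2.1–2.2].

- If $\Omega_1,\dots,\Omega_q$ partition $\mathbb R^3$ and have Gaussian measures $v_i$, then the sum of their Gaussian perimeters is at least $\sqrt2\sum F(v_i)$. This is derived there from the Gaussian multi-bubble theorem [MN].
- $F$ is concave, with $F(0)=0$. By the Riesz rearrangement inequality, $\int F(1_E*\gamma)\ge\int F(1_{B_a}*\gamma)$ whenever $|E|=|B_a|$.

The first fact extends to countable partitions. Merge all but finitely many cells, which does not increase the sum of perimeters, and pass to the limit.

Apply it with the Gaussian centred at $y$, and integrate over $y\in\mathbb R^3/\Lambda$. With $g=1_{B_a}*\gamma$, this gives
$$\sum_i\operatorname{Per}(E_i)\ge\sqrt2\sum_i\int F(1_{E_i}*\gamma)\ge\sqrt2\,m\int F(g).$$
Let $Y$ have density $g/|B_a|$. After scaling back to volume one, the mean perimeter is at least
$$\sqrt2\,|B_a|^{1/3}\,\mathbb E\,M(1/g(Y))\ge5.699\;\mathbb E\,M(1/g(Y)).\tag{11}$$

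### Two concavity properties

*The function $M(k)$ is increasing and concave in $\log k$.* The ratio $\Phi(z)/\varphi(z)=\int_0^\infty e^{zu-u^2/2}\,du$ is log-convex. So $-\log\Phi(z)=\int_z^\infty\varphi/\Phi$ is log-concave, and $H=-\log(-\log\Phi)$ is increasing and convex. The claim follows from $M(k)=\mathbb E\,H^{-1}(\xi+\log k)$, where $\xi$ has the standard Gumbel law.

*The function $T(p)=\Pr(g(Y)\le p)$ is concave on $[0,1]$.* Write $g$ as a decreasing function of the radius $r$, and put $v=r^3/3$. The density of $g(Y)$ is proportional to $g/|dg/dv|$. It therefore suffices to show that $g$ is log-convex in $v$. This follows by integration if $h=-dg/dv$ is log-convex in $v$.

The divergence theorem gives
$$h=Cr^{-1}e^{-r^2/2}f(ar),\qquad f(x)=\int_{-1}^1(1-u^2)e^{xu}\,du.$$
Put $x=ar$ and $\eta=xf'/f$. Then
$$-\frac{d\log h}{dv}=\frac{1+r^2-\eta}{r^3}.\tag{12}$$
The function $f$ is log-convex and satisfies $f''+4f'/x=f$. Hence $r\,d\eta/dr\ge\eta$ and $\eta^2+4\eta\le25r^2/4$.

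Since $r^4-11r^2+33>0$, the second inequality forces $2\eta\le r^2+3$. By the first, the $r$-derivative of (12) is at most $(2\eta-r^2-3)/r^4\le0$. This proves the claim.

### Evaluation

Define $Q_0(u)=1-\Phi(u)$, $Q_1=\varphi-uQ_0$, and $jQ_j=Q_{j-2}-uQ_{j-1}$ for $j\ge2$. Then $Q_j'=-Q_{j-1}$, and radial integration gives
$$r\,g(r)=\sum_\pm\big(aQ_0\pm Q_1\big)(r\pm a),$$
$$T(g(r))=\frac3{a^3}\sum_\pm\big(arQ_1+(a\pm r)Q_2\pm Q_3\big)(r\pm a).$$
These formulas give the following bounds, with $r=0$ taken as a limit.

| $r$ | 0 | 1 | 1.5 | 2 | 2.5 | 3 | 3.5 | 4 |
|---|---|---|---|---|---|---|---|---|
| $g\le$ | .9000 | .8044 | .6801 | .5155 | .3405 | .1912 | .0896 | .0345 |
| $T(g)\ge$ | 1 | .9460 | .8338 | .6585 | .4531 | .2654 | .1298 | .0521 |

Concavity of $T$ gives the second row of the next table. The third row lists the expected maxima of $1/p$ independent standard normals [T], rounded down.

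| $p$ | 1 | .9 | .8 | .68 | 1/2 | 1/3 | 1/5 | 1/10 | 1/20 | 1/100 | 1/1000 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $T(p)\ge$ | 1 | 1 | .941 | .833 | .640 | .444 | .276 | .143 | .073 | .015 | .0015 |
| $M(1/p)\ge$ | 0 | | | | .564 | .846 | 1.162 | 1.538 | 1.867 | 2.507 | 3.241 |

Let $\widetilde T$ interpolate the second row linearly in $p$. Let $\widetilde M$ interpolate the third row linearly in $\log p$, and be constant for $p\le1/1000$. By the two concavity properties, these are lower bounds for $T(p)$ and $M(1/p)$. So
$$\mathbb E\,M(1/g(Y))\ge\int_{1/1000}^1\widetilde T\,d(-\widetilde M).$$

Each piece is a constant multiple of an elementary integral $\int(A+A'p)\,dp/p$. The seven intervals between consecutive entries of the third row contribute at least
$$.4788,\quad.1509,\quad.1115,\quad.0759,\quad.0342,\quad.0233,\quad.0043.$$
Their sum is $0.8789$. By (11), the mean perimeter is at least $5.699\cdot0.8789>5$. ∎
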